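\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[bookmarks=false]{hyperref}

\def\rats{{\mathbb Q}}
\def\OO{{\mathcal O}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}
\begin{document}

\title[Conductors of radical extensions]{Conductors of radical extensions in mixed
characteristic $(0,2)$, via Eisenstein polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $2$, and let
$K_0 = \Frac(W(k))$. We give a short, elementary proof of Obus's formula for the
conductor of $K_0(\zeta_{2^c}, \sqrt[2^c]{a})/K_0$, where $a \in K_0^{\times}$. In
three basic cases the conductor is the valuation of $xf'(x)$, where $x$ is a root of an
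explicit factor $f$ of $X^{2^c}-a$. The other cases follow by taking compositums.
\end{abstract}

\maketitle

The aim of this note is to give a simple proof of a theorem of Obus on wildly ramified
radical extensions. Write $K_0$ for the fraction field of the Witt ring $W(k)$, where $k$
is algebraically closed of characteristic $2$, and $K_c$ for the field obtained by
adjoining the $2^c$th roots of unity to $K_0$. The theorem (\cite[Theorem 5.1]{Ob:cw},
our Theorem \ref{Tmain}) gives the conductor of $K_c(\sqrt[2^c]{a})/K_0$, that is, its
last ramification jump for the upper numbering, for $c \geq 1$ and $a \in K_0^{\times}$.
The answer is one of $c-1$, $c-\frac{1}{2}$, $c$, and $c+1$. We prove the full
statement. We also cover the case, not listed in \cite{Ob:cw}, where $a = 2^nb$ with $n$
even, $b \equiv 1 \pmod{2}$, and $b \not\equiv \pm 1 \pmod{4}$.

The proof in \cite{Ob:cw}, which is related to work of Viviani for odd primes
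(\cite{Vi:ra}), adjoins one square root at a time. It finds the conductor of each step,
follows the conductor of the cyclotomic extension up the resulting tower, and then
descends to $K_0$. Together with an inductive upper bound for general radicands, this
occupies \cite[\S\S2--4]{Ob:cw}. (Those sections also give bounds for other primes and for
radicands outside $K_0$, which we do not consider.) An earlier line of work, over local
fields with finite residue field, uses explicit reciprocity laws to find the conductor of
a radical extension over the cyclotomic field. See Coleman and McCallum \cite{CM:sr} for
$\rats_p$ with $p$ odd, Prapavessi \cite{Pr:ch} for $\rats_2$, and Sharifi \cite{Sh:nr}
for unramified base fields. Ramification groups over $\rats_p$ are derived from such
conductors in \cite{Sh:rg}.

We work instead with the roots of a single polynomial over $K_0$. The conductor of the
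splitting field of an Eisenstein polynomial $f$ is determined by $f'(x)$, where $x$ is a
root, and by the distance from $x$ to the nearest other root (Proposition
\ref{Peisenstein}). For the polynomials
$$X^{2^c} - a \qquad \text{and} \qquad X^{2^{c-1}} - 2X^{2^{c-2}} + 2 \quad (c \geq 3),$$
the nearest root is $-x$. The first is Eisenstein, up to a translation, if $a$ or $a-1$ is
a uniformizer. The second is an Eisenstein factor of $X^{2^c}+4$, and it accounts for the
exceptional value $c-\frac{1}{2}$. In these cases the conductor is just the valuation of
$xf'(x)$, and no further conductor has to be computed directly. So the proof needs no
formula for conductors in towers, no study of Kummer extensions of prime degree, no
induction, and no class field theory. The conductor of $K_c/K_0$ comes out as a special
case.

Proposition \ref{Peisenstein} is not new. It is a form of
\cite[Proposition A.6.1]{De:cl} (see also \cite[\S1.1]{YY:ie}, and
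\cite[Proposition 1.3]{Fo:va} for the Galois case), and we include a direct proof from the
definitions. Hattori (\cite[Lemma 5.1 ff.]{Ha:rb}) uses a version of it to bound the
ramification of fields generated by roots of unity and a root of a uniformizer, which is
the situation of Proposition \ref{Pthree}(i). The compositum argument of \S\ref{Sgeneral}
and the use of the identity $-4 = (1+i)^4$ are adapted from \cite{Ob:cw}. Our contribution
is the observation that, for the purposes of the theorem, two derivatives can replace
\cite[\S\S2--4]{Ob:cw}.

We recall the definition of the conductor in \S\ref{Shigher}, and express it in terms of
roots in \S\ref{Seisenstein}. The three basic conductors are computed in \S\ref{Sthree},
and Theorem \ref{Tmain} is deduced in \S\ref{Sgeneral}.

\section*{Conventions}
The letter $F$ denotes a complete discrete valuation field of characteristic zero with
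algebraically closed residue field. From \S\ref{Sthree} on, $F = K_0$. We use only one
valuation $v$, defined on an algebraic closure of $F$ and equal to $1$ on uniformizers of
$F$. The valuation ring of a finite extension $E/F$ is written $\OO_E$.

\section{Higher ramification groups}\label{Shigher}
We quote the following standard facts from \cite{Se:lf}. If $E \subseteq E'$ are finite
extensions of $F$, then $E'/E$ is totally ramified. So any uniformizer of $E'$ generates
$\OO_{E'}$ as an $\OO_E$-algebra, and its minimal polynomial over $E$ is Eisenstein.
Conversely, an Eisenstein polynomial is irreducible, and each of its roots is a
uniformizer of the field it generates (\cite[I, Propositions 17 and 18]{Se:lf}).

Let $L/F$ be Galois with group $G$ of finite order $e$, and let $\pi$ be a uniformizer of
$L$. For real $s \geq 0$, the lower and upper ramification groups are defined by
$$G_s = \{\sigma \in G \mid e\,v(\sigma\pi - \pi) \geq s+1\}, \qquad
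G^{\phi(s)} = G_s, \qquad \phi(s) = \frac{1}{e}\int_0^s |G_r|\,dr.$$
They are normal in $G$, and $G_0 = G$. If $M/F$ is a Galois subextension, then the image
of $G^u$ in $\Gal(M/F)$ is $\Gal(M/F)^u$ (\cite[IV, Propositions 1 and 14]{Se:lf}). The
\emph{conductor} $h_{L/F}$ is the largest $u$ for which $G^u \neq \{1\}$. We put
$h_{F/F} = 0$.

\begin{lemma}\label{Lcompositum}
If $M/F$ and $M'/F$ are finite Galois extensions, then
$h_{MM'/F} = \max(h_{M/F}, h_{M'/F})$.
\end{lemma}

\begin{proof}
The group $G = \Gal(MM'/F)$ embeds in $\Gal(M/F) \times \Gal(M'/F)$. So $G^u$ is trivial
exactly when its images $\Gal(M/F)^u$ and $\Gal(M'/F)^u$ are.
\end{proof}

Suppose that $L \neq F$. For $\sigma \neq 1$ in $G$, put $d(\sigma) = v(\sigma\pi - \pi)$.
Let $t$ be the largest of these numbers, and put $d(1) = t$ (rather than $\infty$). The
last nontrivial lower ramification group is $G_{\ell}$, where $\ell = et-1$, and
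\begin{equation}\label{Elevel}
G_s = \{\sigma \in G \mid s \leq e\,d(\sigma) - 1\} \qquad \text{for } 0 \leq s \leq \ell.
\end{equation}
Since these sets are subgroups, we have
\begin{equation}\label{Eultra}
d(\sigma^{\pm 1}\tau) \geq \min(d(\sigma), d(\tau)) \qquad
\text{for all } \sigma, \tau \in G.
\end{equation}

\begin{lemma}\label{Lsum}
If $L \neq F$, then $h_{L/F} + 1 = \sum_{\sigma \in G} d(\sigma)$.
\end{lemma}

\begin{proof}
By (\ref{Elevel}), $h_{L/F} = \phi(\ell) = \frac{1}{e}\sum_{\sigma \in G}(e\,d(\sigma) - 1)$.
\end{proof}

\section{Splitting fields of Eisenstein polynomials}\label{Seisenstein}
In this section, we evaluate the sum in Lemma \ref{Lsum} one coset at a time.

\begin{prop}\label{Peisenstein}
Let $f \in \OO_F[X]$ be a monic Eisenstein polynomial of degree at least $2$, let $L$ be
its splitting field, and let $x$ be a root. Then
$$h_{L/F} + 1 = v(f'(x)) + \max_{y} v(y-x),$$
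where $y$ runs through the roots of $f$ other than $x$.
\end{prop}

\begin{proof}
Keep the notation of \S\ref{Shigher}, and let $E = F(x)$ and $H = \Gal(L/E)$. The map
$\sigma H \mapsto \sigma x$ is a bijection from $G/H$ to the roots of $f$. For a coset
$C \in G/H$, write $S(C) = \sum_{\sigma \in C} d(\sigma)$. Then
$h_{L/F} + 1 = \sum_C S(C)$ by Lemma \ref{Lsum}. Since $v(f'(x)) = \sum_y v(y-x)$, it is
enough to show that
\begin{enumerate}[(a)]
\item $S(\sigma H) = v(\sigma x - x)$ for $\sigma \notin H$,
\item $S(H) = \max_{C \neq H} S(C)$.
\end{enumerate}

\smallskip\noindent
\emph{To (a):} (This is Tate's argument for \cite[IV, Proposition 3]{Se:lf}.) Let
$$g(X) = \prod_{\tau \in H}(X - \tau\pi) = \sum_j g_jX^j$$
be the minimal polynomial of $\pi$ over $E$. Apply $\sigma$ to its coefficients, evaluate
at $\pi$, and subtract $g(\pi) = 0$. This gives
$$\prod_{\tau \in H}(\pi - \sigma\tau\pi) = \sum_j (\sigma g_j - g_j)\pi^j.$$
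The left side has valuation $S(\sigma H)$. Each $g_j$ lies in $\OO_E = \OO_F[x]$, so
$v(\sigma g_j - g_j) \geq v(\sigma x - x)$. Equality holds for $j=0$, because $g_0$ is a
uniformizer of $E$, and thus $x \in \OO_F[g_0]$. As $v(\pi) > 0$, the right side has
valuation $v(\sigma x - x)$.

\smallskip\noindent
\emph{To (b):} Given a coset $C$, choose $\sigma \in C$ with $d(\sigma)$ maximal. For
$\tau \in H$, we have $\tau = \sigma^{-1}(\sigma\tau)$, so (\ref{Eultra}) gives
$d(\tau) \geq \min(d(\sigma), d(\sigma\tau)) = d(\sigma\tau)$. Summing over $\tau$ shows
that $S(H) \geq S(C)$.

On the other hand, a normal subgroup of $G$ that fixes $x$ fixes every root of $f$, and
so is trivial. Hence there exists $\sigma \in G_{\ell}$ with $\sigma \notin H$. For this
$\sigma$ we have $d(\sigma) = t$, so $d(\sigma\tau) \geq \min(t, d(\tau)) = d(\tau)$ for all
$\tau \in H$. Thus $S(\sigma H) \geq S(H)$.
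\end{proof}

\section{Conductors of three radical extensions}\label{Sthree}
From now on $F = K_0$, so that $v(2) = 1$. For $c \geq 1$ and $a \in K_0^{\times}$, write
$h_c(a)$ for the conductor over $K_0$ of $K_c(\sqrt[2^c]{a})$, which is the splitting field
of $X^{2^c} - a$. Fix a square root $i$ of $-1$.

\begin{prop}\label{Pthree}
Let $c \geq 1$ and $a \in K_0^{\times}$.
\begin{enumerate}[(i)]
\item If $v(a) = 1$, then $h_c(a) = c+1$.
\item If $v(a-1) = 1$, then $h_c(a) = c$.
\item If $a = -4$ and $c \geq 3$, then $h_c(a) = c - \frac{1}{2}$.
\end{enumerate}
\end{prop}

\begin{proof}
In each case we exhibit a monic factor $f \in K_0[X^2]$ of $X^{2^c} - a$, with the same
splitting field, such that $f(X)$ or $f(X+1)$ is Eisenstein. The formula of Proposition
\ref{Peisenstein} is unaffected by translating $X$, so it applies to $f$. If $x$ is a root
of $f$, then any other root is $\zeta x$, where $\zeta \neq 1$ is a $2^c$th root of unity.
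Since $-1$ is a power of $\zeta$, the element $1-\zeta$ divides $2$. So
$v(\zeta x - x) \leq v(x) + 1$, with equality for the root $-x$. Therefore
$$h_c(a) = v(xf'(x)).$$

\smallskip\noindent
\emph{To (i) and (ii):} Take $f = X^{2^c} - a$. In case (i), $f$ is Eisenstein. In case
(ii), $f(X+1)$ is Eisenstein, as it is congruent to $X^{2^c}$ modulo $2$ and has constant
term $1-a$. In both cases $xf'(x) = 2^ca$, which has valuation $c + v(a)$.

\smallskip\noindent
\emph{To (iii):} Let $m = 2^{c-2}$, which is even, and take the Eisenstein polynomial
$$f = X^{2m} - 2X^m + 2 = \bigl(X^m - (1+i)\bigr)\bigl(X^m - (1-i)\bigr).$$
It divides $X^{4m} + 4$, because $(1 \pm i)^4 = -4$. Choose roots $x$ and $y$ with
$x^m = 1+i$ and $y^m = 1-i$. Then $(x/y)^m = i$, so $x/y$ is a primitive $2^c$th root of
unity, and the splitting field of $f$ is all of $K_c(\sqrt[2^c]{-4})$. Lastly,
$xf'(x) = 2mx^m(x^m-1) = 2^{c-1}(1+i)i$, which has valuation $c - \frac{1}{2}$.
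\end{proof}

For $c \geq 2$, the field $K_c$ is the splitting field of $X^{2^{c-1}}+1$, and
$h_{c-1}(-1) = c-1$ by part (ii). Since also $K_1 = K_0$, we obtain
\begin{equation}\label{Ecyclotomic}
h_{K_c/K_0} = c-1 \qquad \text{for all } c \geq 1.
\end{equation}

\section{The extensions $K_c(\sqrt[2^c]{a})$ for arbitrary $a$}\label{Sgeneral}
Let $a, a' \in K_0^{\times}$. Clearly $h_c(a^{-1}) = h_c(a)$. The field
$K_c(\sqrt[2^c]{aa'})$ lies between $K_c$ and $K_c(\sqrt[2^c]{a}, \sqrt[2^c]{a'})$, so
Lemma \ref{Lcompositum} and (\ref{Ecyclotomic}) give
\begin{equation}\label{Eproduct}
c-1 \leq h_c(aa') \leq \max(h_c(a), h_c(a')).
\end{equation}

\begin{lemma}\label{Lnegligible}
Let $c \geq 1$ and $a, a' \in K_0^{\times}$.
\begin{enumerate}[(i)]
\item If $h_c(a') < h_c(a)$ or $h_c(a') = c-1$, then $h_c(aa') = h_c(a)$.
\item We have $h_c(16) = c-1$.
\item If $a \in 1 + 4W(k)$, then $a$ is a square in $K_0$, and $h_c(a) = c-1$.
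\end{enumerate}
\end{lemma}

\begin{proof}
\emph{To (i):} Under either hypothesis $h_c(a') \leq h_c(a)$. Applying (\ref{Eproduct}) to
$aa'$ and to $a = (aa')/a'$ gives
$$h_c(aa') \leq h_c(a) \leq \max(h_c(aa'), h_c(a')).$$
Either hypothesis forces this maximum to be $h_c(aa')$.

\smallskip\noindent
\emph{To (ii):} If $c \leq 2$, the field in question is $K_c$. If $c \geq 3$, it is the
compositum of $K_c$ and $K_{c-2}(\sqrt[2^{c-2}]{2})$. These both have conductor $c-1$, by
(\ref{Ecyclotomic}) and Proposition \ref{Pthree}(i). Now use Lemma \ref{Lcompositum}.

\smallskip\noindent
\emph{To (iii):} Write $a = 1+4w$. The polynomial $T^2 + T - w$ has distinct roots modulo
$2$, so it splits over $W(k)$ by Hensel's lemma. Its roots add up to $-1$, so one of them,
say $r$, is a unit. We have $a = (1+2r)^2$, which settles the case $c=1$. If $c \geq 2$,
the field in question is the compositum of $K_c$ and $K_{c-1}(\sqrt[2^{c-1}]{1+2r})$. The
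latter has conductor $c-1$ by Proposition \ref{Pthree}(ii), and we finish as in (ii).
\end{proof}

Since $k$ is algebraically closed, every class in $K_0^{\times}/(K_0^{\times})^{2^c}$
contains an element $2^nb$ with $0 \leq n < 2^c$ and $b \in 1 + 2W(k)$. So the following
theorem covers all radicands.

\begin{theorem}[cf.\ {\cite[Theorem 5.1]{Ob:cw}}]\label{Tmain}
Let $c \geq 1$, let $a = 2^nb$ with $0 \leq n < 2^c$ and $b \in 1+2W(k)$, and let
$K = K_c(\sqrt[2^c]{a})$.
\begin{enumerate}[(i)]
\item For $n$ odd, $h_{K/K_0} = c+1$.
\item For $n \equiv 0$ and $b \equiv 1 \pmod{4}$, we have $h_{K/K_0} = c-1$, and $K = K_0$
if $c=1$.
\item For $n \equiv 2$ and $b \equiv 3 \pmod{4}$, we have $h_{K/K_0} = 1$ if $c=2$, and
$h_{K/K_0} = c - \frac{1}{2}$ if $c \geq 3$.
\item In all other cases, $h_{K/K_0} = c$.
\end{enumerate}
\end{theorem}

Note that $n \equiv 2 \pmod{4}$ forces $c \geq 2$. In the labeling of \cite{Ob:cw}, our
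part (ii) consists of (iia) and (iic), and our part (iii) of (iif) and (iig). Part (iv)
consists of (iib), (iid), (iie), and the case where $n$ is even and
$b \not\equiv \pm 1 \pmod{4}$.

\begin{proof}
By Lemma \ref{Lnegligible}(i) and (ii), multiplying or dividing $a$ by $16$ does not change
$h_c(a)$. So we may change $n$ by any multiple of $4$.

\smallskip\noindent
\emph{To (i):} We may take $n = \pm 1$. Then Proposition \ref{Pthree}(i) applies to $a$ or
to $a^{-1}$.

\smallskip\noindent
\emph{To (ii):} We may take $n=0$ (which is automatic if $c=1$), and apply Lemma
\ref{Lnegligible}(iii).

\smallskip\noindent
\emph{To (iii):} We may take $a = (-4)(-b)$. Since $-b \equiv 1 \pmod{4}$, Lemma
\ref{Lnegligible}(i) and (iii) give $h_c(a) = h_c(-4)$. For $c \geq 3$, this is
$c - \frac{1}{2}$ by Proposition \ref{Pthree}(iii). For $c=2$, it is $1$ by
(\ref{Ecyclotomic}), as $K_2(\sqrt[4]{-4}) = K_2(1+i) = K_2$.

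\smallskip\noindent
\emph{To (iv):} We may take $n=0$ or $n=2$. If $n=0$, then $b \not\equiv 1 \pmod{4}$, so
$v(b-1) = 1$ and $h_c(a) = c$ by Proposition \ref{Pthree}(ii). If $n=2$, then
$-b \not\equiv 1 \pmod{4}$, so $h_c(-b) = c$ for the same reason. We have just seen that
$h_c(-4) < c$. Since $a = (-4)(-b)$, Lemma \ref{Lnegligible}(i) gives $h_c(a) = c$.
\end{proof}

\end{document}
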